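\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fx}{\F\langle X\rangle}
\newcommand{\price}{\mathop{\mathrm{price}}}
\newcommand{\ch}{\mathop{\mathrm{ch}}}
\newcommand{\wt}{\mathop{\mathrm{wt}}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\title{Noncommutative Lower Bounds with Arbitrary Help Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Arvind and Srinivasan proved exponential lower bounds for
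  noncommutative Algebraic Branching Programs (ABPs) with help
  polynomials, provided that the degrees of the help polynomials are
  all small or all large. We prove lower bounds with no assumption on
  the degrees, and for general noncommutative circuits as well. Over
  every field we give a fixed list of $O(m)$ polynomials, of degree $d$
  in $n$ variables, such that for any $m=n^{o(d)}$ help polynomials
  most members of the list need ABPs of size $n^{d/2-o(d)}$ and
  circuits of size $n^{d/5-o(d)}$. The exponent for ABPs and the order
  of the list length are optimal. A single explicit polynomial with
  coefficients in an extension of degree $O(m)$ satisfies the same
  bounds. The proofs use OpenAI's Euclidean Pricing Theorem. Without
  extending the field, we construct a single polynomial that is hard
  for ABPs whenever the degrees of the help polynomials leave a long
  gap anywhere below $d$.
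\end{abstract}

\section{Introduction}

One test of how well we understand a model of computation is whether
its lower bounds survive when some hard functions are supplied for
free. Noncommutative arithmetic computation is a good place to apply
this test. Exponential lower bounds for noncommutative algebraic
branching programs (ABPs) go back to Nisan \cite{N}. Very recently,
Raz \cite{R} derived exponential lower bounds for general
noncommutative circuits from the Euclidean Pricing Theorem of OpenAI
\cite{OA}. He also reports earlier independent proofs by Liu and by
Sra.

Much less is known once the computation may use \emph{help polynomials}
$H=\{h_1,\ldots,h_m\}$ alongside the variables $x_1,\ldots,x_n$. This
model is due to Arvind and Srinivasan \cite{AS}. Given $H$ and $d$,
they look for a hard homogeneous polynomial of degree $d$ that is
\emph{explicit}: a deterministic algorithm must produce it from $H$ in
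time polynomial in the dense descriptions of the input and the output.
They obtain such polynomials in two cases \cite[Section 6]{AS}.

\begin{enumerate}
\item If no help polynomial has a nonzero homogeneous part with degree
  in $((1-\epsilon)d,d]$, they prove the ABP lower bound
  $n^{\epsilon d/4}/(md)^{O(1)}$.
\item If no help polynomial has a nonzero homogeneous part with degree
  in $[2,(\frac12+\epsilon)d)$, they prove the ABP lower bound
  $n^{\epsilon d/2}/(md)^{O(1)}$.
\end{enumerate}

They observe that the restrictions could be lifted by a much better
algorithm for a rank-metric version of the Remote Point Problem of
Alon, Panigrahy and Yekhanin \cite{APY}. Volk \cite{V} has recently
improved the algorithms for the Hamming metric. We know of no such
algorithm for the rank metric, and of no improvement to the two bounds
above. Raz's theorem does not cover arbitrary help polynomials either.
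Its proof looks for gates of degree between $d/3$ and $2d/3$, and a
help polynomial of higher degree lets the circuit skip these degrees.

Any $m$ fixed polynomials can be made easy by taking them as $H$. We
show, for a simple family, that $m$ help polynomials can do only a
constant factor better than this. Results of this form, with more
outputs than help functions, were proved by Cai \cite{Ca} for
constant-depth Boolean circuits. Our family consists of the polynomials
\begin{equation}\label{eq_W}
  W_g=\sum_{w\in X^k} w\,g\,w,
\end{equation}
where $X^k$ is the set of words of length $k$ in the variables, $g$ is
homogeneous of degree $r$, and $d=2k+r$.

\subsection*{Contributions of this paper}

\begin{enumerate}
\item Our main result, Theorem~\ref{thm_main}, holds over every field
  and for help polynomials of any degrees. It says that the $g$ for
  which $W_g$ is easy span a space of dimension $O(m)$. It yields a
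  list of $O(m)$ polynomials with $0/1$ coefficients, independent of
  $H$, most of which need
  \begin{equation}\label{eq_bounds}
    \text{ABPs of size }\ \frac{n^{d/2-O(\sqrt{d\log d})}}{m^{O(1)}}
    \qquad\text{and circuits of size }\ \frac{n^{d/5}}{(mnd)^{O(1)}}
  \end{equation}
  (Corollary~\ref{cor_list}). Every homogeneous polynomial of degree
  $d$ has an ABP of size $O(n^{d/2})$, so the leading term of the first
  exponent is optimal.

\item We obtain a single polynomial with the bounds (\ref{eq_bounds})
  by taking coefficients in an extension of degree $O(m)$ of the field
  of $H$ (Theorem~\ref{thm_ext}). Over the algebraic closure of $\Q$ or
  of a fixed finite field, this solves the problem of \cite{AS} with
  no degree restriction. Over a fixed finite field, no extension is
  needed if $m\leq d^{0.49}$ (Theorem~\ref{thm_finite}).

\item We also strengthen both bounds of \cite{AS} under their own
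  conventions, with one explicit polynomial over the given field. In
  the first case, it suffices that about $\log_n m$ of the top degrees
  are missing, and we get the bounds (\ref{eq_bounds})
  (Theorem~\ref{thm_top}). For ABPs, \emph{any} $\Delta$ consecutive
  missing degrees give the bound $n^{(\Delta-1)/2}/(md)^{O(1)}$
  (Theorem~\ref{thm_gap}). In the second case this raises the exponent
  from $\epsilon d/2$ to $(\frac14+\frac\epsilon2)d-O(1)$.
\end{enumerate}

One case remains open. Over a field such as $\F_2$ or $\Q$, with many
help polynomials of unrestricted degrees, we can choose a hard member
of the list using $\log m+O(1)$ random bits, but we do not know how to
choose one deterministically.

The Euclidean Pricing Theorem is the one substantial result that we
quote without proof. Theorem~\ref{thm_gap} does not depend on it.

\section{Noncommutative ABPs and Circuits with Help Polynomials}

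Let $X=\{x_1,\ldots,x_n\}$, with $n\geq2$, and let $\fx$ be the ring of
noncommutative polynomials over a field $\F$. We write $f(w)$ for the
coefficient of the word $w$ in $f$, and $f^{(j)}$ for the homogeneous
part of $f$ of degree $j$. Logarithms are to base $2$ unless a base is
shown.

Throughout, $H\subseteq\fx$ is a set of at most $m$ polynomials, where
$m\geq1$. Let $H_j$ be the linear span of $\{h^{(j)}\mid h\in H\}$.
Thus $\dim H_j\leq m$ for every $j$.

\begin{definition}
  An \emph{ABP with help polynomials $H$} is a directed acyclic graph
  with a source and a sink, in which each edge $(u,v)$ carries a linear
  combination $L_{uv}$ of elements of $\{1\}\cup X\cup H$. It computes
  the sum, over all paths from source to sink, of the ordered product
  of the labels. Its size is its number of vertices.

  A \emph{circuit with help polynomials $H$} has input gates labeled by
  elements of $\{1\}\cup X\cup H$, sum gates computing linear
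  combinations of any number of children, and product gates with a left
  and a right child. Its size is its number of gates.
\end{definition}

These ABPs include the layered ABPs of \cite{AS}. We do not assume that
the computation or the help polynomials are homogeneous.

\section{Decomposition along Intervals}

Fix a degree $d$. By an \emph{interval} we mean a set
$I=[i+1,j]=\{i+1,\ldots,j\}$ with $0\leq i<j\leq d$. There are at most
$d^2$ intervals. If $U$ is a space of homogeneous polynomials of degree
$|I|$, put
\[
  \gen{U}{I}=\mathrm{span}\{w\,g\,w'\mid w\in X^i,\ g\in U,\
  w'\in X^{d-j}\}.
\]
We show that a polynomial with a small ABP or circuit lies in a sum of
such spaces. The first lemma is a version of \cite[Theorem 8]{AS}, with
a window of positions in place of a single cut.

\begin{lemma}\label{lem_abp}
  Let $1\leq\alpha\leq\beta\leq d$. Suppose a homogeneous polynomial
  $f$ of degree $d$ has an ABP of size $S$ with help polynomials $H$.
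  Then there are spaces $U_j$ of dimension at most $S$ such that
  \[
    f\in\sum_{j=\alpha}^{\beta}\gen{U_j}{[1,j]}
    +\sum_{i<\alpha,\ j>\beta}\gen{H_{j-i}}{[i+1,j]}.
  \]
\end{lemma}
\begin{proof}
  Let $A_v$ be the polynomial computed from the source to $v$, and
  $B_v$ the polynomial computed from $v$ to the sink. Expand each label
  on each path into homogeneous parts, and keep the products of degree
  $d$. In each of them, exactly one edge takes the accumulated degree
  from below $\alpha$ to at least $\alpha$. Therefore
  \[
    f=\sum_{(u,v)}\ \sum_{0\leq i<\alpha\leq j\leq d}
    A_u^{(i)}\,L_{uv}^{(j-i)}\,B_v^{(d-j)}.
  \]
  For $j\leq\beta$, let $U_j$ be spanned by the polynomials
  $\sum_u\sum_{i<\alpha}A_u^{(i)}L_{uv}^{(j-i)}$, one for each vertex
  $v$. For $j>\beta$ we have $j-i\geq2$, so
  $L_{uv}^{(j-i)}\in H_{j-i}$.
\end{proof}

Now write $d=2k+r$, with $k\geq1$ and $r\geq0$. We call the first $k$
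and the last $k$ positions \emph{outer}, and let $\wt(I)$ be the number
of outer positions in $I$. An interval is \emph{balanced} if
$2k/3<\wt(I)\leq4k/3$, and \emph{heavy} if $\wt(I)>4k/3$. The next
lemma adapts the decomposition of Hrube\v{s}, Wigderson and Yehudayoff
\cite{HWY}.

\begin{lemma}\label{lem_circuit}
  Suppose a homogeneous polynomial $f$ of degree $d$ has a circuit of
  size $S$ with help polynomials $H$. Then there are spaces $U_I$ of
  dimension at most $S$ such that
  \[
    f\in\sum_{I\ \mathrm{balanced}}\gen{U_I}{I}
    +\sum_{I\ \mathrm{heavy}}\gen{H_{|I|}}{I}.
  \]
\end{lemma}
\begin{proof}
  Let $P_v$ be the polynomial at gate $v$, and let $U_I$ be spanned by
  the polynomials $P_v^{(|I|)}$. Let $\mathcal{V}$ be the sum in the
  statement, and write $V(v,I)=\gen{\F\cdot P_v^{(|I|)}}{I}$. We show
  by induction on $v$ that $V(v,I)\subseteq\mathcal{V}$ for every heavy
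  $I$. The lemma is the case of the output gate and $I=[1,d]$.

  A heavy interval has at least two positions. So $V(v,I)=0$ if $v$ is
  labeled by $1$ or a variable. The claim is immediate if $v$ is
  labeled by a help polynomial, and sum gates preserve it. For a
  product gate with children $v_1,v_2$,
  \[
    P_v^{(|I|)}=\sum P_{v_1}^{(|I_1|)}P_{v_2}^{(|I_2|)},
  \]
  where the sum runs over the splittings of $I$ into a left part $I_1$
  and a right part $I_2$, one of which may be empty. In each splitting
  some part $I_c$ has weight more than $2k/3$. The corresponding term,
  multiplied by words filling the positions outside $I$, lies in
  $V(v_c,I_c)$. This space is contained in $\mathcal{V}$, by definition
  if $I_c$ is balanced and by induction if $I_c$ is heavy.
\end{proof}

In both lemmas, the spaces in the second sum depend only on $H$. They
do not grow when we decompose several polynomials at once.

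\section{Euclidean Prices and Crossing Families}

A \emph{placed tensor} is a tensor over $\F$ in which each index has
been assigned a point of $\R^2$, called its \emph{site}. Indices may
share a site. The space at a site is the tensor product of the spaces
of the indices placed there, and is $\F$ if there are none. A
\emph{local operation} applies a linear map to the space at each site.
A \emph{wire} of dimension $N$ between two points is the $N\times N$
identity matrix, with one index at each point. Let $\ve_1,\ve_2$ be the
standard basis of $\R^2$, and let $\|\cdot\|$ be the Euclidean norm.

We need the following case of the Euclidean Pricing Theorem.

\begin{theorem}\label{thm_price}{\rm(\cite{OA}; see
    \cite[Section 4.3]{R})}
  For every field $\F$ there is a function $\price$ from placed tensors
  to $\R_{\geq0}\cup\{-\infty\}$, equal to $-\infty$ exactly on zero
  tensors, with the following properties.
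  \begin{enumerate}
  \item[(P1)] $\price(T\otimes T')=\price(T)+\price(T')$.
  \item[(P2)] Local operations do not increase the price.
  \item[(P3)] A wire of dimension $N$ between $\vy$ and $\vy'$ has
    price $\|\vy-\vy'\|\log N$.
  \item[(P4)] Let $\delta=2\sqrt2$. If $T$ and $T'$ have the same
    format and placement, with all sites in $\{\pm\ve_1,\pm\ve_2\}$,
    then
    \[
      2^{\price(T+T')/\delta}\leq
      2^{\price(T)/\delta}+2^{\price(T')/\delta}.
    \]
  \end{enumerate}
\end{theorem}

Properties (P1)--(P3) are items 1--3 of \cite[Theorem 2]{R}. As for
(P4), $\delta$ is half the perimeter of the square on the four sites.
By \cite[Definition 4.6 and Theorem 1]{R}, the function
$2^{\price/\delta}$ is additive on direct sums of tensors with these
sites. This gives (P4), because $T+T'$ is obtained from $T\oplus T'$ by
a local operation.

Upper bounds on prices come from the following construction, which is
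also used in \cite{OA} and in \cite[Section 5.3]{R}.

\begin{lemma}\label{lem_hubs}
  Let $T$ be a placed tensor whose index $j$ has dimension $n_j$ and
  site $\vy_j$. Suppose the indices are partitioned into $J_0$ and
  $J_1$, and $T=\sum_{\rho=1}^R A_\rho\otimes B_\rho$, with $A_\rho$ on
  $J_0$, $B_\rho$ on $J_1$, and $R\geq1$. Then for every nonzero
  $\vu\in\R^2$,
  \[
    \price(T)\leq\sum_{j\in J_0}\|\vy_j\|\log n_j
    +\sum_{j\in J_1}\|\vy_j-\vu\|\log n_j+\|\vu\|\log R.
  \]
\end{lemma}
\begin{proof}
  For each $j$ take a wire of dimension $n_j$ that ends at $\vy_j$, and
  starts at the origin if $j\in J_0$ and at $\vu$ if $j\in J_1$. Add a
  wire of dimension $R$ from the origin to $\vu$. By (P1) and (P3), the
  tensor product of these wires has the price on the right.

  At the origin, apply the linear functional with coefficients
  $A_\rho((a_j)_{j\in J_0})$ to the end $\rho$ of the added wire and
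  the starting indices $a_j$ of the wires for $J_0$. Do the same at
  $\vu$ with $B_\rho$ and $J_1$. Leave all other indices unchanged.
  This is a local operation, even when $\vu$ is one of the $\vy_j$, and
  its result is $T$. Now use (P2).
\end{proof}

We next place the outer positions. Fix an integer $p$ with
$1\leq p<k/2$. For $1\leq j\leq k$, set
\[
  \vy_j=\begin{cases}
    \ve_1&\text{if } j\leq p,\\
    \ve_2&\text{if } p<j\leq k-p,\\
    -\ve_1&\text{if } j>k-p,
  \end{cases}
  \qquad\text{and}\qquad \vy_{k+r+j}=-\vy_j.
\]
Define the \emph{chord} of an interval by
$\ch(I)=\|\sum_j\vy_j\|$, where $j$ runs over the outer positions of
$I$. Call $I=[a+1,d-b]$ \emph{nearly full} if $a,b\leq p$. All the
positions omitted by a nearly full interval have site $\ve_1$.

\begin{lemma}\label{lem_chords}
  The chords satisfy the following bounds.
  \begin{enumerate}
  \item[(a)] If $I=[a+1,d-b]$ with $a,b\leq k-p$ is not nearly full,
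    then $\ch(I)\geq p$.
  \item[(b)] If $I=[1,j]$ with $k-p\leq j\leq d-(k-p)$, then
    $\ch(I)\geq k-2p$.
  \item[(c)] If $I$ is balanced, then
    $\ch(I)\geq\min\{2p,\ k-2p,\ \sqrt2\,k/3\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The $\vy_j$ sum to zero, so the chord can also be computed from the
  complement of $I$. In (a), the sum over the complement has first
  coordinate $\min\{a,p\}+\min\{b,p\}\geq p$. In (b), the sum over $I$
  has second coordinate $k-2p$.

  For (c), note that the partial sums of the $\vy_j$ go once around the
  boundary of the rectangle $[-p,p]\times[0,k-2p]$. The chord of $I$ is
  the distance between two points that cut this boundary into arcs of
  lengths $\wt(I)$ and $2k-\wt(I)$. Both lengths are at least $2k/3$.
  If the points lie on opposite sides, their distance is at least
  $\min\{2p,k-2p\}$. Otherwise one of the arcs has length equal to
  their $\ell_1$ distance, which is at most $\sqrt2\ch(I)$.
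\end{proof}

\begin{definition}
  Homogeneous polynomials $f_1,\ldots,f_t$ of degree $d=2k+r$ form a
  \emph{crossing family} if there are words $z_1,\ldots,z_t\in X^r$ and
  an invertible $t\times t$ matrix $C$ such that, for all
  $w,w'\in X^k$ and $1\leq\iota,\mu\leq t$,
  \[
    f_\iota(w\,z_\mu\,w')=
    \begin{cases}C_{\iota\mu}&\text{if }w=w',\\0&\text{otherwise.}
    \end{cases}
  \]
\end{definition}

The next inequality is the main step. We treat the whole family as one
tensor, and place the index that selects a member at the same site as
the two ends of the word. The contribution of a nearly full interval
then decreases both with the size of the family and with the number of
positions that the interval omits.

\begin{theorem}\label{thm_ineq}
  Let $f_1,\ldots,f_t$ be a crossing family contained in
  $\sum_I\gen{U_I}{I}$, and let $R_I=\dim U_I$. Then for every
  $\lambda>0$,
  \begin{equation}\label{eq_ineq}
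    1\leq\sum_{I\ \mathrm{nearly\ full}}
    \left(\frac{R_I}{t\,n^{d-|I|}}\right)^{1/3}
    +\sum_{\mathrm{other}\ I}
    \left(\frac{t^2R_I}{n^{\ch(I)-\lambda k}}\right)^{\lambda/3}.
  \end{equation}
\end{theorem}
\begin{proof}
  Define a tensor $T$ with $2k$ indices of dimension $n$ and two
  indices of dimension $t$ by
  \[
    T(w,w',\iota,\mu)=f_\iota(w\,z_\mu\,w').
  \]
  Place the letter in outer position $j$ at $\vy_j$, the index $\iota$
  at $\ve_1$, and the index $\mu$ at $-\ve_1$. Applying $C^{-1}$ to
  $\iota$ turns $T$ into a product of $k$ wires of dimension $n$ and
  one wire of dimension $t$, all of length $2$. Hence
  \[
    \price(T)\geq\Pi,\qquad\text{where }\Pi=2k\log n+2\log t.
  \]

  Write $f_\iota=\sum_If_{\iota,I}$ with $f_{\iota,I}\in\gen{U_I}{I}$,
  and put $T_I(w,w',\iota,\mu)=f_{\iota,I}(wz_\mu w')$. Then
  $T=\sum_IT_I$, and we may omit the intervals with $R_I=0$. Fix $I$
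  and a basis $g_1,\ldots,g_{R_I}$ of $U_I$. There are functions
  $b_{\iota,\rho}$ of the letters outside $I$ such that
  \[
    T_I(w,w',\iota,\mu)=\sum_{\rho=1}^{R_I}
    g_\rho\big((wz_\mu w')|_I\big)\;
    b_{\iota,\rho}\big((wz_\mu w')|_{[1,d]\setminus I}\big).
  \]
  Let $J_0$ consist of $\mu$ and the outer positions in $I$. Let $J_1$
  consist of $\iota$ and the other outer positions. If $I$ contains all
  the $r$ middle positions, the second factor does not depend on $\mu$,
  so $T_I$ is a sum of $R_I$ products across $(J_0,J_1)$. For any $I$,
  separating the $t$ values of $\mu$ writes $T_I$ as a sum of $tR_I$
  such products.

  Suppose $I$ is nearly full. Then $I$ contains the middle positions,
  and every index of $J_1$ has site $\ve_1$. Lemma~\ref{lem_hubs} with
  $\vu=\ve_1$ gives
  \begin{equation}\label{eq_full}
    \price(T_I)\leq\wt(I)\log n+\log t+\log R_I
    =\Pi+\log\frac{R_I}{t\,n^{d-|I|}}.
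  \end{equation}

  For any other $I$, choose $\vu$ of length $\lambda$ in the direction
  of the sum of the $\vy_j$ over the outer positions outside $I$. If
  that sum is zero, any direction will do. Every unit vector $\vy$
  satisfies
  \[
    \|\vy-\vu\|\leq\frac{1+\|\vy-\vu\|^2}{2}
    =1-\langle\vy,\vu\rangle+\frac{\lambda^2}{2}.
  \]
  So in Lemma~\ref{lem_hubs} the outer positions together contribute at
  most $(2k-\lambda\ch(I)+\lambda^2k)\log n$. The index $\mu$
  contributes $\log t$, the index $\iota$ at most $(1+\lambda)\log t$,
  and the last term is $\lambda\log(tR_I)$. Therefore
  \begin{equation}\label{eq_other}
    \price(T_I)\leq\Pi+\lambda\log\frac{t^2R_I}{n^{\ch(I)-\lambda k}}.
  \end{equation}

  By (P4), the numbers $\xi_I=2^{(\price(T_I)-\Pi)/\delta}$ sum to at
  least $1$. Since $\delta<3$, so do the numbers $\xi_I^{\delta/3}$.
  Substituting (\ref{eq_full}) and (\ref{eq_other}) gives
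  (\ref{eq_ineq}).
\end{proof}

\section{Lower Bounds with Arbitrary Help Polynomials}

We now fix the size thresholds, without trying to optimize constants.
Given $n$, $m$ and $d=2k+r$, let $K=2^{15}m$ and
\begin{align*}
  S_{\mathrm{abp}}&=n^{k-3p_0},&
  p_0&=\left\lceil\max\left\{12\log_nK,\
    7\sqrt{k\log_n(2d)}\right\}\right\rceil,\\
  S_{\mathrm{ckt}}&=n^{2k/5}/Q^2,& Q&=K^3n^2(2d)^{120}.
\end{align*}
Call a homogeneous polynomial of degree $d$ \emph{easy for ABPs} if it
has an ABP of size at most $S_{\mathrm{abp}}$ with help polynomials
$H$. Define \emph{easy for circuits} in the same way with
$S_{\mathrm{ckt}}$. Call the polynomial \emph{hard} if it is neither.

For an integer $\ell\geq0$, let
\[
  \mathcal{L}_\ell=\sum_{I:\ d-|I|<\ell}\gen{H_{|I|}}{I}.
\]
The main theorem uses the next lemma with $\ell=0$, where
$\mathcal{L}_0=0$. Positive $\ell$ will be needed in
Section~\ref{sec_single}.

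\begin{lemma}\label{lem_main}
  Fix one of the two models. Let $1\leq t\leq K$ and $\ell\geq0$
  satisfy $t\,n^\ell\geq K(\ell+1)^3$. Then to each easy $f$ we can
  assign a polynomial $\hat f\in\mathcal{L}_\ell$, in such a way that
  no $t$ of the polynomials $f-\hat f$ form a crossing family.
\end{lemma}
\begin{proof}
  We may assume that the size threshold is at least $1$, since
  otherwise nothing is easy. We choose $p$, $\lambda$ and a
  decomposition as follows.
  \begin{itemize}
  \item For ABPs, let $p=p_0$ and $\lambda=p/(2k)$. Our assumption
    gives $k\geq3p$. Use Lemma~\ref{lem_abp} with $\alpha=k-p$ and
    $\beta=d-(k-p)$.
  \item For circuits, let $p=\lfloor k/4\rfloor$ and $\lambda=1/20$.
    Our assumption gives $n^{k/5}\geq Q$, and in particular $k\geq10$.
    Use Lemma~\ref{lem_circuit}.
  \end{itemize}
  Call the intervals in the second sum of the chosen lemma \emph{help
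    intervals}. No help interval occurs in the first sum. Every nearly
  full interval is a help interval: for ABPs because $p<k-p$, and for
  circuits because $2k-2p>4k/3$. Every help interval has the form
  $[a+1,d-b]$ with $a,b\leq k-p$. For circuits this holds because a
  heavy interval has $a,b<2k/3$.

  For each easy $f$ fix one decomposition $f=\sum_If_I$ given by the
  lemma. Let $\hat f$ be the sum of the $f_I$ over the nearly full $I$
  with $d-|I|<\ell$. Then $\hat f\in\mathcal{L}_\ell$.

  Suppose that $t$ of the polynomials $f-\hat f$ form a crossing
  family. Adding the spaces in their decompositions, we can apply
  Theorem~\ref{thm_ineq} with the following dimensions. For help
  intervals $R_I\leq m$, and $R_I=0$ if $I$ is nearly full with
  $d-|I|<\ell$. For intervals in the first sum, $R_I$ is at most $t$
  times the size threshold. For all remaining intervals $R_I=0$.

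  At most $j+1$ intervals omit exactly $j$ positions. Since
  $\ell+i+1\leq(\ell+1)(i+1)$, the first sum in (\ref{eq_ineq}) is at
  most
  \[
    \sum_{j\geq\ell}(j+1)\left(\frac{m}{tn^j}\right)^{1/3}
    \leq(\ell+1)\left(\frac{m}{tn^\ell}\right)^{1/3}
    \sum_{i\geq0}(i+1)2^{-i/3}
    \leq\frac{(1-2^{-1/3})^{-2}}{32}<\frac34.
  \]
  So some term of the second sum exceeds $(2d)^{-2}$. As $t\leq K$,
  there is an interval $I$, not nearly full, with
  \begin{equation}\label{eq_big}
    R_I>K\cdot\frac{n^{\ch(I)-\lambda k}}{K^3(2d)^{6/\lambda}}.
  \end{equation}

  In the case of ABPs, the choice of $p_0$ gives $K^3\leq n^{p/4}$ and
  \[
    (2d)^{6/\lambda}=n^{12k\log_n(2d)/p}\leq n^{p/4}.
  \]
  Thus (\ref{eq_big}) implies $R_I>Kn^{\ch(I)-p}$. If $I$ is a help
  interval, Lemma~\ref{lem_chords}(a) gives $R_I>K>m$. If $I$ is in the
  first sum, Lemma~\ref{lem_chords}(b) gives
  $R_I>Kn^{k-3p}\geq tS_{\mathrm{abp}}$. Both are contradictions.

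  In the case of circuits, (\ref{eq_big}) reads
  $R_I>Kn^{\ch(I)+2-k/20}/Q$. If $I$ is a help interval, then
  $\ch(I)\geq k/4-1$ by Lemma~\ref{lem_chords}(a), so
  $R_I>Kn^{k/5}/Q>m$. If $I$ is balanced, then $\ch(I)\geq9k/20-2$ by
  Lemma~\ref{lem_chords}(c), so
  $R_I>Kn^{2k/5}/Q\geq tS_{\mathrm{ckt}}$. Again both are
  contradictions.
\end{proof}

\begin{theorem}\label{thm_main}
  Let $\F$ be any field and let $H\subseteq\fx$ be any set of at most
  $m$ polynomials. In each of the two models, the homogeneous
  polynomials $g$ of degree $r$ for which $W_g=\sum_{w\in X^k}wgw$ is
  easy span a space of dimension less than $K=2^{15}m$.
\end{theorem}
\begin{proof}
  Suppose $g_1,\ldots,g_K$ are linearly independent and every
  $W_{g_\iota}$ is easy. Choose words $z_1,\ldots,z_K\in X^r$ for which
  the matrix $C_{\iota\mu}=g_\iota(z_\mu)$ is invertible. These words
  show that $W_{g_1},\ldots,W_{g_K}$ is a crossing family. This
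  contradicts Lemma~\ref{lem_main} with $t=K$ and $\ell=0$.
\end{proof}

\begin{corollary}\label{cor_list}
  Suppose $4K\leq n^{d-2}$. Let $r$ be the least integer with
  $r\equiv d\pmod 2$ and $n^r\geq4K$, and let $z_1,\ldots,z_{4K}$ be
  the first $4K$ words of $X^r$. Over any field, and for any $m$ help
  polynomials, more than half of $W_{z_1},\ldots,W_{z_{4K}}$ are hard.
  For this $r$, hard polynomials obey both lower bounds in
  {\rm(\ref{eq_bounds})}.
\end{corollary}
\begin{proof}
  Distinct words are linearly independent, so fewer than $K$ of the
  $W_{z_i}$ are easy in each model. Next, $n^r<4Kn^2$, which gives
  $n^k>n^{d/2-1}/(2\sqrt K)$. The bounds follow by substituting this in
  \[
    S_{\mathrm{abp}}\geq n^{k-3-21\sqrt{k\log(2d)}}/K^{36}
    \qquad\text{and}\qquad S_{\mathrm{ckt}}=n^{2k/5}/Q^2.\qedhere
  \]
\end{proof}

\begin{remark}
  The dimension bound in Theorem~\ref{thm_main} and the length of the
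  list are optimal up to a constant factor, since $H$ may contain any
  $m$ of the $W_g$. The bounds {\rm(\ref{eq_bounds})} remain
  $n^{\Omega(d)}$, for large $d$, with as many as $n^{cd}$ help
  polynomials, where $c>0$ is an absolute constant.
\end{remark}

\section{Constructing a Single Hard Polynomial}
\label{sec_single}

\subsection{Coefficients in an extension field}

A field automorphism that fixes $H$ preserves the size of a computation.
Hence one polynomial with many conjugates can replace the list. The use
of conjugates in lower bounds is classical; see Heintz and Sieveking
\cite{HS}.

\begin{theorem}\label{thm_ext}
  Let $d$, $r$ and the $z_i$ be as in Corollary~\ref{cor_list}. Let
  $\E$ be an extension of $\F$, and let $\theta\in\E$ be separable
  algebraic of degree at least $K$ over $\F$. Then for every set
  $H\subseteq\fx$ of at most $m$ polynomials,
  \[
    f_\theta=\sum_{w\in X^k}\ \sum_{i=1}^{K}\theta^{i-1}\,w\,z_i\,w
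  \]
  obeys both lower bounds in {\rm(\ref{eq_bounds})}, for ABPs and
  circuits with constants from $\E$.
\end{theorem}
\begin{proof}
  We may assume that $\E$ is algebraically closed. Let
  $\theta_1,\ldots,\theta_K$ be distinct conjugates of $\theta$ over
  $\F$. For each $j$ there is an automorphism of $\E$ that fixes $\F$
  and sends $\theta$ to $\theta_j$. It fixes the help polynomials. So
  applying it to the constants in a computation of $f_\theta$ gives a
  computation of $f_{\theta_j}$ of the same size, with the same $H$.

  Now $f_{\theta_j}=W_{g_j}$ with $g_j=\sum_i\theta_j^{i-1}z_i$. The
  $g_j$ are linearly independent, as their coefficients form a
  Vandermonde matrix. If $f_\theta$ were easy in either model, this
  would contradict Theorem~\ref{thm_main} over $\E$.
\end{proof}

For example, the real polynomial $f_\theta$ with $\theta=2^{1/K}$ is
hard for every choice of $m$ rational help polynomials. For a
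polynomial that does not depend on $H$, the extension degree has to
exceed $m$. Indeed, a polynomial over an extension of degree at most
$m$ is a linear combination of $m$ polynomials over $\F$.

The theorem gives explicit polynomials over $\overline{\Q}$ and over the
algebraic closure of a fixed finite field. Suppose the coefficients of
$H$ are presented in a field of degree $D$ over the prime field. Any
$\theta$ of degree $KD$ over the prime field has degree at least $K$
over that field. In characteristic zero take $\theta=2^{1/(KD)}$. In
fixed positive characteristic, Shoup's deterministic algorithm
\cite{Sh} finds an irreducible polynomial of degree $KD$ in time
polynomial in $KD$, and we take a root of it.

\subsection{Few help polynomials over a finite field}

Let $\ell_0$ be the least nonnegative integer with
$n^{\ell_0}\geq K(\ell_0+1)^3$. Then
\[
  1\leq\ell_0\leq\log_nm+O(\log\log(4m)),
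\]
and Lemma~\ref{lem_main} applies with $t=1$ and $\ell=\ell_0$. When
$\mathcal{L}_{\ell_0}$ is small, we can diagonalize against its
elements.

\begin{theorem}\label{thm_finite}
  Let $\F$ be a fixed finite field and let $m\leq d^{0.49}$. Given any
  $m$ help polynomials, there is an explicit homogeneous $f\in\fx$ of
  degree $d$ that needs ABPs of size $n^{d/2-o(d)}$ and circuits of
  size $n^{d/5-o(d)}$ with these help polynomials.
\end{theorem}
\begin{proof}
  By minimality, $n^{\ell_0-1}<K\ell_0^3$. Hence
  \[
    \dim\mathcal{L}_{\ell_0}\leq m\sum_{j<\ell_0}(j+1)n^j
    \leq2m\ell_0n^{\ell_0-1}=O(m^2\log^4(2m))=o(d).
  \]
  So we can choose $r=o(d)$, with $r\equiv d\pmod2$, such that
  $n^r\geq|\mathcal{L}_{\ell_0}|$. List the elements of
  $\mathcal{L}_{\ell_0}$ as $(\phi_z)_{z\in X^r}$, allowing repetitions.
  For $w,w'\in X^k$ and $z\in X^r$, define
  \[
    f(wzw')=\phi_z(wzw')+
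    \begin{cases}1&\text{if }w=w',\\0&\text{otherwise.}\end{cases}
  \]
  This takes time polynomial in $m$ and $n^d$.

  Suppose $f$ is easy in either model, and take $\hat f$ from
  Lemma~\ref{lem_main}. Then $\hat f=\phi_z$ for some $z$. This word
  shows that $f-\hat f$ is a crossing family of size one, a
  contradiction. So $f$ is hard, and the bounds follow from
  $k=d/2-o(d)$.
\end{proof}

\subsection{Help polynomials with a gap in their degrees}

We finally return to the setting of \cite{AS}, in which some degrees
are missing from $H$. If the missing degrees are the top ones, a short
gap is enough.

\begin{theorem}\label{thm_top}
  Let $\F$ be any field and let $d$ be even. If $H_j=0$ for
  $d-\ell_0<j\leq d$, then $\sum_{w\in X^{d/2}}ww$ obeys both lower
  bounds in {\rm(\ref{eq_bounds})}.
\end{theorem}
\begin{proof}
  Take $r=0$. The polynomial is a crossing family of size one, and
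  $\mathcal{L}_{\ell_0}=0$. By Lemma~\ref{lem_main} it is hard.
\end{proof}

The gap cannot be much shorter. With $n^j$ suitable help polynomials of
degree $d-j$, any homogeneous polynomial of degree $d$ has an ABP of
size $O(n^j)$.

For ABPs the gap may be anywhere. The following proof is elementary. It
combines Lemma~\ref{lem_abp} with the choice of independent vectors
used for the Remote Point Problem in \cite[Theorem 10]{AS}.

\begin{theorem}\label{thm_gap}
  Let $\F$ be a field with efficient arithmetic and Gaussian
  elimination. Let $e,\Delta\geq1$ satisfy $e+\Delta\leq d$, and
  suppose $H_j=0$ for $e<j\leq e+\Delta$. Then there is an explicit
  homogeneous polynomial of degree $d$, with $0/1$ coefficients, such
  that every ABP computing it with help polynomials $H$ has size at
  least
  \[
    \frac{n^{(\Delta-1)/2}}{e\sqrt{2md+1}}.
  \]
\end{theorem}
\begin{proof}
  Let $a$ be the largest integer with $n^{2a}(2md+1)\leq n^{\Delta+1}$.
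  Then $n^a>n^{(\Delta-1)/2}/\sqrt{2md+1}$. It suffices to prove the
  bound $n^a/e$, and we may assume $a\geq1$. Put $b=\Delta+1-a$, so
  that $n^b\geq(2md+1)n^a$. For $f$ of degree $d$, define an
  $n^a\times n^b$ matrix by
  \[
    M(f)(w,z)=f\big(w\,x_1^{e-1}\,z\,x_1^{d-e-\Delta}\big),
    \qquad w\in X^a,\ z\in X^b.
  \]
  Let $Z\subseteq\F^{X^b}$ be the span of the vectors
  \[
    \big(h(w'\,x_1^{e-1}\,z\,x_1^c)\big)_{z\in X^b},
  \]
  where $h\in H$, $0\leq c<d$, and $w'$ is a word with
  $1\leq|w'|\leq a$. Then $\dim Z\leq2mdn^a$. By Gaussian elimination
  we find words $z_w\in X^b$, one for each $w\in X^a$, whose unit
  vectors are linearly independent modulo $Z$. Our polynomial is
  \[
    f=\sum_{w\in X^a}w\,x_1^{e-1}\,z_w\,x_1^{d-e-\Delta}.
  \]
  The $n^a$ rows of $M(f)$ are linearly independent modulo $Z$.

  Suppose $f$ has an ABP of size $S$. Apply Lemma~\ref{lem_abp} with
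  $\alpha=a$ and $\beta=a+e-1$. Each of the $e$ prefixes in the first
  sum contains the positions of $w$ and none of those of $z$. So the
  first sum contributes a matrix of rank at most $eS$ to $M(f)$.

  An interval $[i+1,j]$ in the second sum has length more than $e$. It
  contributes nothing unless its length exceeds $e+\Delta$. In that
  case it starts within $w$ and contains all the positions of $z$, so
  every row of its contribution lies in $Z$. Reducing the rows modulo
  $Z$, we conclude that $n^a\leq eS$.
\end{proof}

Both cases of \cite{AS} are instances of this theorem. The first has
$e=\lfloor(1-\epsilon)d\rfloor$ and $\Delta=d-e$. The second, for
$\epsilon\leq\frac12$, has $e=1$ and
$\Delta=\lceil(\frac12+\epsilon)d\rceil-2$.

\begin{remark}
  Theorem~\ref{thm_main} bounds the dimension of a space of exceptional
  polynomials $g$, but its proof gives no way to compute that space. A
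  deterministic algorithm that finds one $g$ outside it in time
  polynomial in $m$ and $n^d$, without extending the field, would
  settle the case left open in the introduction.
\end{remark}

\end{document}
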